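\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Von Neumann's inequality on the ball of a normed space]{Von Neumann's inequality on the ball of a normed space: growth of the constants for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional normed space and let $d_m(X)$ be the best constant in
$$\|P(T_1,\dots,T_n)\|\le d_m(X)\sup_{z\in B_X}|P(z)|,$$
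where $P$ is $m$-homogeneous and the $T_i$ are commuting Hilbert space operators whose matrix coefficients lie in $B_X$. We show that, for every $X$, the number $d_m(X)^{1/m}$ equals the $2$-dominated norm of the identity of $X$, up to a factor $O(m\log n)\,n^{O(1/\log m)}$. This determines, to leading order in the degree, the exponents in the problems of Dixon (1976) and of Mantero and Tonge (1979), for all values of the parameters. Random unimodular and Steiner polynomials cannot reach these exponents. Our examples are restrictions of hyperpfaffians, evaluated at operators of exterior multiplication.

As an application we find, up to a factor $n^{o(1)}$, the smallest multiple of $B_X$ which is a spectral set for all such tuples. We also settle a question of Galicer, Mansilla and Muro on the interpolation of injective tensor products.
\end{abstract}

\maketitle

\section{Introduction}

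Throughout, $X$ and $Y$ stand for $\C^n$ endowed with two norms, and $B_X$ is the closed unit ball of $X$. Duality is taken with respect to $\beta\cdot x=\sum_i\beta_ix_i$, and $p'$ is the conjugate exponent of $p$. We write an $m$-homogeneous polynomial as
$$P(z)=\sum_{\ii\in\{1,\dots,n\}^m}a_{\ii}z_{\ii},\qquad z_{\ii}=z_{i_1}\cdots z_{i_m},$$
with $a_\ii$ symmetric in $\ii$, and we put $\|P\|_{\Pp(^mY)}=\sup_{B_Y}|P|$. The symmetric $m$-linear form $\check P$ with coefficients $a_\ii$ has norm at most $e^m\|P\|_{\Pp(^mY)}$ on $Y$, by the polarization formula. The notation $a_n\ll b_n$ means that $a_n\le Cb_n$ with $C$ independent of $n$.

For a tuple $T=(T_1,\dots,T_n)$ of operators on a Hilbert space let $T(\beta)=\sum_i\beta_iT_i$. We call $T$ \emph{$X$-contractive} if
$$\big\|(\langle T_i\xi,\eta\rangle)_{i=1}^n\big\|_X\le\|\xi\|\,\|\eta\|\quad\text{for all }\xi,\eta,$$
that is, if $\|T(\beta)\|\le\|\beta\|_{X^*}$ for all $\beta$. For $X=\ell_\infty^n$ this says that each $T_i$ is a contraction.

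Von Neumann's inequality $\|f(T)\|\le\sup_{|z|\le1}|f(z)|$ holds for one contraction, and And\^o extended it to two commuting contractions. Varopoulos \cite{Var} showed that it fails for larger tuples. The size of this failure is the subject of the following question.

\begin{problem}\label{prob}
Let $d_m(X,Y)$ be the smallest constant such that
$$\|P(T)\|\le d_m(X,Y)\,\|P\|_{\Pp(^mY)}$$
for every $m$-homogeneous polynomial $P$ and every commuting $X$-contractive tuple $T$. How fast does $d_m(X,Y)$ grow with the dimension?
\end{problem}

We abbreviate $d_{m,p,q}(n)=d_m(\ell_p^n,\ell_q^n)$, and we write $c_{m,p,q}(n)$ for the analogous constant under the stronger hypothesis $\|(\|T_i\|)_i\|_p\le1$. For the polydisc, Dixon \cite{Dix} proved that
\begin{equation}\label{dixon}
n^{\frac12[\frac{m-1}2]}\ll d_{m,\infty,\infty}(n)\ll n^{\frac{m-2}2}.
\end{equation}
Mantero and Tonge \cite{MT} introduced the constants for general $p$ and $q$. They showed that
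\begin{equation}\label{mt}
c_{m,p,p}(n)\ll n^{(m-2)\min\{\frac12,\frac1{p'}\}},\qquad
d_{m,p,p}(n)\ll n^{(m-1)(\frac12+\min\{\frac1p,\frac1{p'}\})}.
\end{equation}
As in \eqref{dixon}, their lower bounds for $c_{m,p,p}(n)$ miss the upper ones by about $m/4$ in the exponent. Galicer, Mansilla and Muro \cite[Section 4]{GMM} obtained upper bounds for all $p,q$ by comparing the sup-norm of a polynomial with the norms of its coefficients. Their work is our starting point.

The closest lower bounds are due to Galicer, Muro and Sevilla-Peris \cite{GMS}. They proved that $d_{3,2,2}(n)$ is $n^2$ up to a logarithmic factor. They also state that the upper bound in \eqref{dixon}, and the one for $c_{m,p,p}(n)$ with $p\ge2$, have the right exponent in every degree. However, the operators used for this are contractions only when $m=3$, as we explain in Remark~\ref{gap}. For $m\ge4$ we therefore take the bounds in \eqref{dixon} as the established ones; they are also the ones quoted in \cite{Har}.

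We answer Problem~\ref{prob} to leading order in the degree, for arbitrary norms. The answer is a linear invariant:
$$\gamma(X,Y)=\sup\big\{|\tr(vu)|:\ \|u:\ell_2^n\to X\|\le1,\ \|v:Y\to\ell_2^n\|\le1\big\}.$$
This is the $2$-dominated norm $\gamma_2^*$ of the identity map $X\to Y$. Theorem~\ref{main} says that
$$d_m(X,Y)=\gamma(X,Y)^m\,n^{O(m/\log m)}\qquad(m\text{ fixed},\ n\to\infty).$$
In particular the exponent in Dixon's problem is $(\frac12-o(1))m$, and for the Euclidean ball it is $(1-o(1))m$. In all the classical cases, then, it is the upper bound that has the correct leading term. We do not find the exact exponent for a fixed $m\ge4$, and our estimates improve on the classical ones only in large degree (for the polydisc, when $m\ge6000$).

The invariant $\gamma$ has appeared in two related settings. It is comparable to Paulsen's constant $\alpha(X)$, which measures the failure of von Neumann's inequality for polynomials of degree one with \emph{matrix} coefficients \cite{Pau}, \cite[Chapter 3]{Pis}. Also, Aubrun and M\"uller-Hermes \cite{AM} proved that it is the exponential growth rate of the ratio between the projective and injective norms on tensor powers. Our upper bound is a form of the easy half of their theorem. The point of this article is that the same rate is nearly attained by scalar polynomials in commuting operators.

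Some comments on the examples are in order. The usual choices, polynomials with independent random signs, cannot go beyond $\|P(T)\|\approx n^{3m/4}$, whereas we need almost $n^m$ (see Remark~\ref{gap}). We use instead the hyperpfaffian, that is, the top coefficient of $\omega\wedge\dots\wedge\omega$ for a form $\omega$ of even degree. Exterior multiplications by such forms commute exactly, and they act on a space of dimension only $n^{O(m/\log m)}$. Anticommutation keeps their norms small, and randomness is needed only to choose an $n$-dimensional space of forms.

Several ingredients have precedents. Anticommuting operators underlie the lower bounds for $\alpha(X)$. Antisymmetric tensors are a known source of extremal examples in entanglement theory \cite{CSW}. The choice of the subspace follows Milman's proof of Dvoretzky's theorem. Lemma~\ref{fermion} is a version, uniform in the degree, of known bounds for sums of Majorana monomials of fixed degree; see \cite[Appendix B]{ACKK} and the references there.

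Section~\ref{secmain} contains the main theorem and its consequences for $\ell_p^n$. The examples are constructed in Section~\ref{secext}. Section~\ref{secspec} is devoted to spectral sets. Section~\ref{secint}, which is independent of the others, treats the interpolation problem of \cite{GMM}.

\section{Main results}\label{secmain}

For $m\ge3$ we set
$$\varepsilon_m=\frac{2}{\log(m/2)}.$$

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge3$. For any two norms on $\C^n$,
$$\left(\frac{\gamma(X,Y)}{10^5\,m\,\log(n)\,n^{\varepsilon_m}}\right)^{m}\le d_m(X,Y)\le\big(e\,\gamma(X,Y)\big)^m .$$
The upper bound holds for every $m\ge1$, and also for polynomials with matrix coefficients.
\end{theorem}

The lower bound rests on the following Euclidean statement, proved in Section~\ref{secext}.

\begin{proposition}\label{euclid}
Let $n\ge2$, $m\ge3$ and $\lambda_1,\dots,\lambda_n\in[0,1]$, with $\Sigma:=\sum_i\lambda_i\ge2m$. There are a commuting $\ell_2^n$-contractive tuple of matrices $T$ and an $m$-homogeneous polynomial $P$ with $\|P\|_{\Pp(^m\ell_2^n)}\le1$ such that
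$$\|P(\lambda_1T_1,\dots,\lambda_nT_n)\|\ge\left(\frac{\Sigma}{10^5\,m\,\log(n)\,n^{\varepsilon_m}}\right)^m.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\gamma=\gamma(X,Y)$.

$\bullet$ \emph{Lower bound.} Choose contractions $u:\ell_2^n\to X$ and $v:Y\to\ell_2^n$ with $|\tr(vu)|=\gamma$. By the singular value decomposition, after composing them with unitaries we may assume that
$$vu=\operatorname{diag}(s_1,\dots,s_n),\qquad s_1\ge\dots\ge s_n\ge0,\qquad \sum_is_i=\gamma.$$

Suppose first that $\gamma<2ms_1$. The point $ue_1\in B_X$ is an $X$-contractive tuple of scalars. The polynomial $z\mapsto(vz)_1^m$ has norm at most one on $Y$ and takes the value $s_1^m$ at that point. Hence $d_m(X,Y)\ge(\gamma/2m)^m$, which is more than we claim.

Otherwise, apply Proposition~\ref{euclid} with $\lambda_i=s_i/s_1$, and put
$$T'_j=\sum_iu_{ji}T_i,\qquad P'=P\circ v.$$
The tuple $T'$ is commuting. It is $X$-contractive, because $(\langle T_j'\xi,\eta\rangle)_j$ is the image under $u$ of $(\langle T_i\xi,\eta\rangle)_i$. Moreover $\|P'\|_{\Pp(^mY)}\le1$ and
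$$P'(T')=P(s_1T_1,\dots,s_nT_n)=s_1^m\,P(\lambda_1T_1,\dots,\lambda_nT_n).$$
Since $s_1\Sigma=\gamma$, the lower bound follows.

$\bullet$ \emph{Upper bound.} By Kwapie\'n's domination theorem \cite[Section 19]{DF}, there are probability measures $\mu$ on $B_{X^*}$ and $\nu$ on $B_Y$ such that, for all $x,b\in\C^n$,
$$|b\cdot x|\le\gamma\Big(\int|\beta\cdot x|^2\,d\mu(\beta)\Big)^{1/2}\Big(\int|b\cdot y|^2\,d\nu(y)\Big)^{1/2}.$$
Thus the pairing is a bilinear form of norm at most $\gamma$ on a product of two Hilbert spaces. Its $m$-th Hilbertian tensor power has norm at most $\gamma^m$. This means that any two $m$-linear forms $F,G$ on $\C^n$, with coefficients $F(e_\ii)$ and $G(e_\ii)$, satisfy
\begin{equation}\label{dom}
\Big|\sum_\ii F(e_\ii)G(e_\ii)\Big|\le\gamma^m\,\|F\|_{L_2(\mu^m)}\|G\|_{L_2(\nu^m)}.
\end{equation}

Let $P$ have $k\times k$ matrix coefficients, so that $P(T)=\sum_\ii a_\ii\otimes T_{i_1}\cdots T_{i_m}$ acts on $\C^k\otimes\mathcal H$. Take unit vectors $\xi,\eta$ and an orthonormal basis $(h_l)$ of this space, and define
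\begin{align*}
F_l(\beta_1,\dots,\beta_m)&=\big\langle(I\otimes T(\beta_1)\cdots T(\beta_m))\xi,h_l\big\rangle,\\
G_l(y_1,\dots,y_m)&=\big\langle(\check P(y_1,\dots,y_m)\otimes I)h_l,\eta\big\rangle.
\end{align*}
Then $\langle P(T)\xi,\eta\rangle=\sum_l\sum_\ii F_l(e_\ii)G_l(e_\ii)$. We also have $\sum_l|F_l|^2\le1$ on $B_{X^*}^m$, and $\sum_l|G_l|^2\le e^{2m}\|P\|^2_{\Pp(^mY)}$ on $B_Y^m$. Now \eqref{dom} and the Cauchy--Schwarz inequality in $l$ give the result.
\end{proof}

\subsection{Asymptotic estimates for $c_{m,p,q}(n)$ and $d_{m,p,q}(n)$}

For $1\le p,q\le\infty$ define
$$\kappa=\min\Big\{\frac12,\frac1{p'}\Big\}+\min\Big\{\frac12,\frac1q\Big\},\qquad
\kappa_0=\max\Big\{0,\ \frac12-\frac1p+\min\Big\{\frac12,\frac1q\Big\}\Big\}.$$

\begin{corollary}\label{lp}
For every $m\ge3$ and $1\le p,q\le\infty$,
\begin{align*}
\log^{-m}(n)\,n^{m(\kappa-\varepsilon_m)}&\ll d_{m,p,q}(n)\ll n^{m\kappa},\\
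\log^{-m}(n)\,n^{m(\kappa_0-\varepsilon_m)}&\ll c_{m,p,q}(n)\ll\log^m(n)\,n^{m\kappa_0}.
\end{align*}
In particular, in \eqref{dixon} and \eqref{mt} the coefficient of $m$ in the exponent of each upper bound is optimal.
\end{corollary}

\begin{proof}
$\bullet$ \emph{The constant $d_{m,p,q}(n)$.} It suffices to show that $\gamma(\ell_p^n,\ell_q^n)=n^\kappa$. Taking for $u$ and $v$ normalized multiples of the identity gives $\gamma\ge n^\kappa$.

Conversely, let $v:\ell_q^n\to\ell_2^n$ be a contraction. Its columns have length at most one, so its Hilbert--Schmidt norm is at most $n^{1/2}$. Averaging over sign vectors $\epsilon$ gives also $\|v\|_{HS}^2=\E\|v\epsilon\|_2^2\le n^{2/q}$. The same argument applies to the transpose of a contraction $u:\ell_2^n\to\ell_p^n$. Hence
\begin{equation}\label{hs}
\|v\|_{HS}\le n^{\min\{\frac12,\frac1q\}},\qquad\|u\|_{HS}\le n^{\min\{\frac12,\frac1{p'}\}},
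\end{equation}
and $|\tr(vu)|\le\|v\|_{HS}\|u\|_{HS}\le n^\kappa$.

$\bullet$ \emph{The constant $c_{m,p,q}(n)$.} Clearly $c_{m,p,q}(n)\ge1$. Dividing a tuple of contractions by $n^{1/p}$ shows that $c_{m,p,q}(n)\ge n^{-m/p}d_{m,\infty,q}(n)$. These two facts give the lower bound.

For the upper bound, reorder the variables so that $\|T_i\|\le i^{-1/p}$. Then $T$ is $X$-contractive for $\|x\|_X=\max_ii^{1/p}|x_i|$. Split the coordinates into the blocks $2^k\le i<2^{k+1}$ and apply \eqref{hs} on each block. This gives
$$\gamma(X,\ell_q^n)\le\sum_{2^k\le n}2^{k(\frac12-\frac1p+\min\{\frac12,\frac1q\})}\ll\log(n)\,n^{\kappa_0},$$
and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{gap}
We refer here to the arXiv version of \cite{GMS}. The proof of its main theorem uses a partial Steiner system $\mathcal S$ with about $n^{m-1}$ blocks of size $m$, signs $c_J$ for $J\in\mathcal S$, and operators acting on part of an orthonormal basis by
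$$T_l\,e(j_1,\dots,j_{m-2})=\sum_ic_{\{i,l,j_1,\dots,j_{m-2}\}}f_i,$$
where $c_J=0$ if $J\notin\mathcal S$. Each basis vector is sent to at most one $\pm f_i$. But $\|T_l^*f_i\|^2$ is the number of blocks containing $\{i,l\}$, which on average is of order $n^{m-3}$. So these operators are not contractions when $m\ge4$.

The obstacle lies in the polynomial. Let $m$ be even, and regard the coefficients of $P$ as an $n^{m/2}\times n^{m/2}$ matrix $a$. For contractions $T_i$ and unit vectors $\xi,\eta$, with the obvious notation for products,
$$|\langle P(T)\xi,\eta\rangle|=\Big|\sum_{\ii,\jj}a_{\ii\jj}\langle T_\jj\xi,T_\ii^*\eta\rangle\Big|\le n^{m/2}\|a\|_{op}.$$
For independent random signs, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro} gives $\E\|a\|_{op}\ll n^{m/4}\sqrt{\log n}$ on any support. On a partial Steiner system as above it gives $\E\|a\|_{op}\ll n^{m/4-1/2}\sqrt{\log n}$. In the second case, for most signs and even $m\ge4$, no commuting contractions can produce the value $\|P(T)\|\approx n^{m-1}$ required in \cite{GMS}. We do not claim that the statement given there is false, and the case $m=3$ is not affected.
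\end{remark}

\section{Commuting tuples given by exterior multiplication}\label{secext}

In this section we prove Proposition~\ref{euclid}. Fix $n\ge2$ and $m\ge3$. Let $w$ be the smallest even integer with $w\ge\varepsilon_m\log n$, and put
$$N=mw,\qquad M=\binom Nw.$$
Since $\varepsilon_m<5$, we have
\begin{equation}\label{param}
w\ge2,\qquad (m/2)^{w/2}\ge n,\qquad e^w\le e^2n^{\varepsilon_m},\qquad N\le8m\log n.
\end{equation}

Let $\mathcal F$ be the exterior algebra of $\C^N$. It is a Hilbert space of dimension $2^N$ with orthonormal basis $e_S$, $S\subset[N]=\{1,\dots,N\}$. For $\omega=\sum_{|S|=w}\omega_Se_S$ we define
$$L_\omega:\mathcal F\to\mathcal F,\qquad L_\omega\xi=\omega\wedge\xi.$$
As $w$ is even, all these operators commute. Each $L_{e_S}$ is a contraction.

We need three lemmas. The first one says that $\|L_\omega\|$ is at most about $m^{w/4}\|\omega\|$. The Cauchy--Schwarz inequality would give only $\sqrt M\|\omega\|$, where $\sqrt M\ge m^{w/2}$.

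\begin{lemma}\label{fermion}
For every form $\omega$ of degree $w$ we have $\|L_\omega\|\le2\,(2m)^{w/4}\|\omega\|$.
\end{lemma}

\begin{proof}
Let $b_j\xi=e_j\wedge\xi$, and put $c_{2j-1}=b_j+b_j^*$ and $c_{2j}=i(b_j^*-b_j)$. Then $c_1,\dots,c_{2N}$ are pairwise anticommuting self-adjoint unitaries, and $b_j=\frac12(c_{2j-1}+ic_{2j})$. For $A\subset[2N]$ let $c_A$ be the product, in increasing order, of the $c_k$ with $k\in A$. We have $c_A^*=(-1)^{|A|(|A|-1)/2}c_A$. Hence, for a unit vector $\xi$,
\begin{equation}\label{sign}
\langle c_A\xi,\xi\rangle^2=(-1)^{|A|(|A|-1)/2}\,|\langle c_A\xi,\xi\rangle|^2.
\end{equation}

For $t>0$ consider the operator on $\mathcal F\otimes\mathcal F$ given by
$$U_t=\prod_{k=1}^{2N}(I+it\,c_k\otimes c_k)=\sum_{A\subset[2N]}(it)^{|A|}\,c_A\otimes c_A.$$
Each $c_k\otimes c_k$ is a self-adjoint unitary, so $\|U_t\|\le(1+t^2)^N$. We now expand $\langle U_t(\xi\otimes\xi),\xi\otimes\xi\rangle$ using \eqref{sign}. The sets of odd size give purely imaginary terms. For sets of even size, the sign in \eqref{sign} equals $i^{|A|}$. Taking real parts, we obtain
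$$\sum_{|A|\text{ even}}t^{|A|}\,|\langle c_A\xi,\xi\rangle|^2\le(1+t^2)^N.$$
With $t^2=1/(2m)$ and $N=mw$, this yields
\begin{equation}\label{index}
\sum_{|A|=w}|\langle c_A\xi,\xi\rangle|^2\le(2em)^{w/2}.
\end{equation}

The operator $L_{e_S}=\prod_{j\in S}b_j$ is a combination of $2^w$ monomials $c_A$ with $|A|=w$, with coefficients of modulus $2^{-w}$. Different sets $S$ involve different monomials. Therefore $L_\omega=\sum_{|A|=w}x_Ac_A$ with $\sum_A|x_A|^2=2^{-w}\|\omega\|^2$. By \eqref{index} and Cauchy--Schwarz,
$$|\langle L_\omega\xi,\xi\rangle|\le(em/2)^{w/4}\|\omega\|\le(2m)^{w/4}\|\omega\|.$$
The norm of an operator is at most twice its numerical radius, so the lemma follows.
\end{proof}

Let $g_{i,S}$, for $1\le i\le n$ and $|S|=w$, be independent standard real Gaussian variables. Define the random commuting tuple
$$V_i=\frac1{\sqrt M}\sum_{|S|=w}g_{i,S}\,L_{e_S},\qquad\text{and put}\qquad K=\sup_{\beta\in B_{\ell_2^n}}\|V(\beta)\|.$$

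\begin{lemma}\label{dvor}
$\E K^{2m}\le(484N)^m$.
\end{lemma}

\begin{proof}
A Gaussian series $\sum g_SA_S$ of $D\times D$ matrices with $\sum\|A_S\|^2\le1$ has expected norm at most $\sqrt{2\log(2D)}$, by \cite[Theorem 4.1.1]{Tro}. Thus
$$\E\|V_1\|\le\sqrt{2(N+1)\log2}\le\sqrt{2N}.$$
By Lemma~\ref{fermion}, the inequality $M\ge m^w$ and \eqref{param}, the norm $\|V_1\|$ is a Lipschitz function of $(g_{1,S})_S$ with constant at most
$$\frac{2(2m)^{w/4}}{\sqrt M}\le2\Big(\frac2m\Big)^{w/4}\le\frac2{\sqrt n}.$$
If $\beta$ is a real unit vector, then $V(\beta)$ has the same distribution as $V_1$. Gaussian concentration therefore gives
$$\mathbb P\big(\|V(\beta)\|>\sqrt{2N}+s\big)\le e^{-ns^2/8}\qquad(s>0).$$

Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\mathbb R^n$ with at most $5^n$ points. Passing from $\mathcal N$ to the real sphere, and then to the complex ball, we get $K\le4\max_{\beta\in\mathcal N}\|V(\beta)\|$. Let $Z$ be the positive part of $\max_{\beta\in\mathcal N}\|V(\beta)\|-\sqrt{2N}-4$. For $t>0$,
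$$\mathbb P(Z>t)\le5^ne^{-n(4+t)^2/8}\le e^{-t^2/8}.$$
Hence $\E Z^{2m}\le8^mm!\le(4N)^m$, because $N\ge2m$. Also $4\le2\sqrt N$. We conclude that
$$(\E K^{2m})^{1/2m}\le4(\sqrt2+2+2)\sqrt N\le22\sqrt N.\qedhere$$
\end{proof}

The last lemma shows that products of length $m$ do not become too small. Define the real random variables
$$q_\ii=\langle V_{i_1}\cdots V_{i_m}e_\emptyset,e_{[N]}\rangle,$$
which are symmetric in $\ii$.

\begin{lemma}\label{product}
If $i_1,\dots,i_m$ are distinct, then $\E q_\ii^2\ge e^{-N}$.
\end{lemma}

\begin{proof}
We have
$$q_\ii=M^{-m/2}\sum\pm\,g_{i_1,S_1}\cdots g_{i_m,S_m},$$
where the sum runs over the $N!/(w!)^m$ ordered partitions of $[N]$ into $m$ sets of size $w$. The products of Gaussians that appear are orthonormal. Since $M\le N^w/w!$,
$$\E q_\ii^2=\frac{N!}{(w!\,M)^m}\ge\frac{N!}{N^N}\ge e^{-N}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{euclid}]
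Let $W=\sum_\ii\lambda_{i_1}\cdots\lambda_{i_m}q_\ii^2$. Keep only the terms with distinct indices, and sum over one index at a time. Each sum omits fewer than $m$ of the $\lambda_i$, all of which are at most one. By Lemma~\ref{product},
$$\E W\ge e^{-N}(\Sigma-m)^m\ge e^{-N}(\Sigma/2)^m.$$
Put $\rho=\big(\Sigma/(968Ne^w)\big)^m$. By Lemma~\ref{dvor} we have $\E(W-\rho K^{2m})\ge0$. Since $K>0$ almost surely, we can fix an outcome for which $K>0$ and $W\ge\rho K^{2m}$.

Define
$$T_i=\frac{V_i}K,\qquad P(z)=\langle T(z)^me_\emptyset,e_{[N]}\rangle=K^{-m}\sum_\ii q_\ii z_\ii.$$
The tuple $T$ is commuting and $\ell_2^n$-contractive. In particular $|P(z)|\le\|T(z)\|^m\le1$ on $B_{\ell_2^n}$. On the other hand,
$$\big\langle P(\lambda_1T_1,\dots,\lambda_nT_n)e_\emptyset,e_{[N]}\big\rangle
=K^{-2m}\sum_\ii q_\ii\,\lambda_{i_1}\cdots\lambda_{i_m}\,q_\ii=\frac W{K^{2m}}\ge\rho.$$
Finally, \eqref{param} gives $968Ne^w\le968\cdot8e^2\,m\log(n)\,n^{\varepsilon_m}\le10^5\,m\log(n)\,n^{\varepsilon_m}$.
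\end{proof}

\section{An application to spectral sets}\label{secspec}

The constants in Theorem~\ref{main} are explicit, so the degree may grow with the dimension. This lets us treat arbitrary polynomials. Let $R(X)$ be the infimum of the numbers $R>0$ such that
$$\|f(T)\|\le\sup_{z\in RB_X}|f(z)|$$
for every polynomial $f$ and every commuting $X$-contractive tuple $T$. Von Neumann's and And\^o's theorems say that $R(\ell_\infty^1)=R(\ell_\infty^2)=1$.

\begin{theorem}\label{radius}
There is an absolute constant $c>0$ such that, for every normed space $X$ of dimension $n\ge2$,
$$c\,e^{-3\sqrt{\log n}}\,\gamma(X,X)\le R(X)\le3e\,\gamma(X,X).$$
Moreover, for $R=3e\,\gamma(X,X)$, every polynomial $f$ with matrix coefficients satisfies $\|f(T)\|\le\frac32\sup_{RB_X}\|f\|$ for all commuting $X$-contractive $T$.
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(X,X)$. By homogeneity, $R(X)\ge d_m(X,X)^{1/m}$ for all $m$. Take $m=\lceil2e^{\sqrt{2\log n}}\rceil$. Then $n^{\varepsilon_m}\le e^{\sqrt{2\log n}}$ and $m\le3e^{\sqrt{2\log n}}$, so Theorem~\ref{main} gives
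$$R(X)\ge\frac{\gamma\,e^{-2\sqrt{2\log n}}}{3\cdot10^5\log n}.$$
As $2\sqrt2<3$, this proves the lower bound.

Now let $R=3e\gamma$, and let $f=\sum_mf_m$ be the homogeneous expansion of a polynomial of norm at most one on $RB_X$. By Theorem~\ref{main},
$$\|f_m(T)\|\le3^{-m}\sup_{RB_X}\|f_m\|.$$
Cauchy's estimate bounds the last supremum by one, and this gives the statement about matrix coefficients. If $f$ is scalar, Wiener's inequality, applied on each complex line through the origin, bounds that supremum by $1-|f(0)|^2$ for $m\ge1$. Hence $\|f(T)\|\le|f(0)|+\frac12(1-|f(0)|^2)\le1$.
\end{proof}

Thus, on every such ball, the scalar and the matrix-valued von Neumann inequalities require the same dilation up to a factor $n^{o(1)}$. In particular,
$$R(\ell_p^n)=n^{\frac12+\min\{\frac1p,\frac1{p'}\}-o(1)}.$$
For $p=2$ we obtain commuting $n$-tuples whose joint numerical range lies in the Euclidean unit ball, but for which no ball about the origin of radius less than $n^{1-o(1)}$ is a spectral set.

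\begin{remark}
Some unbounded loss in the lower bound of Theorem~\ref{radius} is necessary. We have $\gamma(\ell_\infty^n,\ell_\infty^n)=\sqrt n$. On the other hand, $R(\ell_\infty^n)$ is at most the reciprocal of the Bohr radius of the polydisc, which is of order $\sqrt{n/\log n}$ by \cite{DFOOS}.
\end{remark}

\section{Interpolation of injective tensor products}\label{secint}

Let $1\le p_0,p_1\le2$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Consider the identity map
$$\iota_\theta:\otimes_\varepsilon^m\ell_p^n\longrightarrow\big[\otimes_\varepsilon^m\ell_{p_0}^n,\otimes_\varepsilon^m\ell_{p_1}^n\big]_\theta.$$
Kouba \cite{Kou} proved that $\|\iota_\theta\|$ is bounded independently of $n$ when $m=2$. For $m\ge3$, counterexamples for certain exponents are given in \cite[Remark 2.3]{GMM}; see also \cite{BPR}. The case in which $p_0'$ and $p_1'$ both lie in $[2,m]$ is left open in \cite{GMM}. We show that the answer is negative for all $p_0\ne p_1$.

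\begin{theorem}
If $m\ge3$ and $p_0\ne p_1$, then
$$\|\iota_\theta\|\gg\frac{n^{\theta(1-\theta)|\frac1{p_0}-\frac1{p_1}|}}{\log n}.$$
\end{theorem}

\begin{proof}
Tensoring with copies of $e_1$ reduces the claim to $m=3$. By symmetry we may assume that $p_0<p_1$. Put $q_j=p_j'$ and $q=p'$, so that $2\le q_1<q<q_0$. Let $\|A\|_r$ denote the norm of a trilinear form on $\ell_r^n$, and let $\pi_r$ be the dual (projective) norm. Interpolating the functional defined by a tensor $u$, we get
\begin{equation}\label{interp}
|A(u)|\le\|\iota_\theta\|\,\|A\|_q\,\pi_{q_0}(u)^{1-\theta}\pi_{q_1}(u)^\theta.
\end{equation}

Let $k=\lceil n^{1/p}\rceil\le n$. By \cite{BGN} there is an $n\times k$ matrix of signs whose norm from $\ell_2^k$ to $\ell_{2p}^n$ is $\ll\max\{k^{1/2},n^{1/2p}\}=k^{1/2}$. Call its rows $v_1,\dots,v_n\in\C^k\subset\C^n$, and define
$$A(z,x,y)=\sum_{i=1}^nz_i\,(v_i\cdot x)(v_i\cdot y),\qquad u=\sum_{i=1}^ne_i\otimes v_i\otimes v_i.$$
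Then $A(u)=nk^2$. By H\"older's inequality, $\|A\|_q\ll k\cdot k^{1-2/q}$.

We estimate $u$ in two ways. Its definition gives $\pi_{q_1}(u)\le nk^{2/q_1}$. Next, let $x,y$ be independent random sign vectors in $\C^k$ and put $z_i=(v_i\cdot x)(v_i\cdot y)$. Then $u=\E(z\otimes x\otimes y)$. Hoeffding's inequality gives $\E\max_i|z_i|\ll k\log n$. Since $k\le2n^{1-1/q}$, we obtain
$$\pi_{q_0}(u)\le k^{2/q_0}\,\E\|z\|_{q_0}\ll k^{2/q_0}\,n^{1+\frac1{q_0}-\frac1q}\log n.$$
Substituting in \eqref{interp}, we find that
$$\|\iota_\theta\|\gg\Big(\frac{n^{\frac1q-\frac1{q_0}}}{\log n}\Big)^{1-\theta}.$$
It remains to note that $\frac1q-\frac1{q_0}=\theta\big(\frac1{p_0}-\frac1{p_1}\big)$.
\end{proof}

\end{document}
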